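\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}

\begin{document}

\title[It\^o equations with supercritical distributional drift]
{On time inhomogeneous It\^o equations with supercritical
distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all $\beta\geq0$ and $p,q\in(1,\infty)$ for which It\^o's
equation with unit diffusion has a weak solution for every drift in
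$L_{q}(H^{-\beta}_{p})$. The answer is $\beta\leq1/2$ and
$\beta+d/p+1/q\leq1$. Equality is allowed in both conditions, and
nothing is assumed about the size or the divergence of the drift.
Existence also holds for variable diffusion of fractional Sobolev
smoothness, and the solutions can be assembled into a strong Markov
process. The proof rests on an Aleksandrov--Krylov estimate in Sobolev
spaces of negative order.
\end{abstract}

\maketitle

\mysection{Introduction}

Fix an integer $d\geq1$ and numbers $\beta\geq0$, $p,q\in(1,\infty)$.
Let $H^{s}_{p}=(1-\Delta)^{-s/2}L_{p}(\bR^{d})$ be the spaces of Bessel
potentials and set
$$
\bH^{s}_{p,q}=L_{q}\big((0,1),H^{s}_{p}\big),\qquad
\bH=\bH^{-\beta}_{p,q}.
$$
We ask for which $\beta,p,q$ the It\^o equation
\begin{equation}
                                                    \label{sde}
x_{t}=y_{0}+\int_{t_{0}}^{t}\sigma(s,x_{s})\,dw_{s}
+\int_{t_{0}}^{t}b(s,x_{s})\,ds,\qquad t\in[t_{0},1],
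\end{equation}
has a weak solution for every $\bR^{d}$-valued $b\in\bH$. Here
$\sigma=\sqrt{a}$, and $a$ is a Borel function with values in the set
$\bS_{\delta}$ of symmetric $d\times d$ matrices with spectrum in
$[\delta,\delta^{-1}]$.

For $\beta>0$ the drift is a distribution, and the last integral has to
be explained. Write $C^{\infty}_{0}$ for the set of smooth compactly
supported functions on $[0,1]\times\bR^{d}$. A {\em solution\/} of
\eqref{sde} consists of a filtered probability space, a Wiener process
$(w_{t},\cF_{t})$, and a continuous adapted process $x_{t}$ with
$x_{t_{0}}=y_{0}$, such that

(a) the mapping $f\mapsto\int_{t_{0}}^{\cdot}f(s,x_{s})\,ds$ extends from
$C^{\infty}_{0}$ to a continuous linear mapping $f\mapsto A_{\cdot}(f)$
from $\bH$ into the space of continuous processes with uniform
convergence in probability;

(b) It\^o's formula holds for every $u\in C^{\infty}_{0}$:
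$$
du(t,x_{t})=(\sigma^{il}D_{i}u)(t,x_{t})\,dw^{l}_{t}
+\big(\partial_{t}u+\tfrac12a^{il}D_{il}u\big)(t,x_{t})\,dt
+dA_{t}(b^{i}D_{i}u).
$$

If we take $u=x^{i}\zeta(x/R)$, where $\zeta$ is a cut-off function, and
let $R\to\infty$, we obtain \eqref{sde} with $A_{t}(b)$ as the last term.
Thus this term is the limit of $\int b_{n}(s,x_{s})\,ds$ for any smooth
$b_{n}\to b$. Defining the drift term by approximation is customary, see
\cite{BC}, \cite{ZZ}, \cite{HZ}.

We prove (Corollary \ref{cor iff}) that, for unit $\sigma$, equation
\eqref{sde} is solvable for all $b\in\bH$ and all starting points if and
only if
\begin{equation}
                                                    \label{range}
\beta\leq\frac12,\qquad \beta+\frac{d}{p}+\frac{1}{q}\leq1.
\end{equation}
For $p=q$ the second condition reads $p\geq(d+1)/(1-\beta)$. One end of
this scale is $b\in L_{d+1}$. The other is $b=(1-\Delta)^{1/4}g$ with an
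arbitrary $g$ such that $|g|^{2}\in L_{d+1}$. In Theorem \ref{thm main}
we prove existence and compactness of solutions for variable $\sigma$,
and in Theorem \ref{thm markov} we construct a strong Markov process.

For $\beta=0$ condition \eqref{range} is that of Krylov \cite{Kr20},
whose paper is our starting point. The case $p=q=d+1$ goes back to
Gy\"ongy and Mart\'inez \cite{GM}, and local versions are in
\cite{Kr26}. In these papers $\sigma$ is merely measurable, a generality
we do not reach, and for $p<q$ the integrations in the norm are done in
the opposite order. For $\beta=0$ and $d/p+1/q<1$ other proofs were given
by Galeati \cite{Ga} and by Butkovsky and Gallay \cite{BG}. Galeati also
proposed to study the classes that interpolate between
$L_{1}(L_{\infty})$ and $L_{\infty}(C^{-\gamma})$, $\gamma<1/2$. Locally
in $x$ these classes lie inside the range \eqref{range}.

Parabolic scaling singles out a different condition,
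\begin{equation}
                                                    \label{lps}
\beta+\frac{d}{p}+\frac{2}{q}\leq1,
\end{equation}
and the drifts that violate it are called supercritical. The theory of
general distributional drifts was developed in the subcritical case, see
\cite{FIR}, \cite{ZZ}, \cite{CM}, \cite{GG}, and for some critical
classes, see \cite{KV}. The results on supercritical distributions known
to us, \cite{HZ} and \cite{GP}, depend on assumptions about
${\rm div}\,b$. Uniqueness is not to be expected beyond \eqref{lps}. It
fails there already for $\beta=0$, see \cite{GG}.

The endpoint estimates of \cite{Kr20} come from convexity and
Monge--Amp\`ere equations, which require the free term to be a function.
In Section \ref{sec est} we argue differently and estimate the dyadic
blocks of the law of $x_{t}$. For each frequency the estimate has the
right form, but when \eqref{range} holds with equality the sum over the
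frequencies diverges. Two facts remove the divergence. Each time scale on
which the drift is weak lowers the concentration of the law by a fixed
factor (Lemma \ref{lem quiet}), and an integrable function of time leaves
enough such scales (Lemma \ref{lem scales}). The remaining tools are
borrowed: Bony's decomposition of products (see \cite{BCD}), freezing
coefficients to gain smoothness of densities (see \cite{Ro}), L\^e's
stochastic sewing argument \cite{Le}, Skorokhod's compactness method
\cite{Sk}, and Krylov's selection theorem \cite{Kr73}. The main estimate
is similar in spirit to the endpoint inequalities for functions of
bounded variation in \cite{CDDD}.

We finish with notation. We write $D_{i}=\partial/\partial x^{i}$,
$D_{il}=D_{i}D_{l}$, $p'=p/(p-1)$, $E_{s}=E(\cdot\mid\cF_{s})$, and
$$
Lu=\partial_{t}u+\tfrac12a^{il}D_{il}u+b^{i}D_{i}u .
$$
The norms in $L_{p}(\bR^{d})$ and $L_{q}(L_{p})$ are $\|\cdot\|_{p}$ and
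$\|\cdot\|_{p,q}$, the inner integration always being in $x$. The norm in
$\bH$ is $\|\cdot\|$, and $\|f\|_{(s,t)}=\|fI_{(s,t)}\|$. Take a smooth
radial $\chi$ equal to one for $|\xi|\leq1$ and to zero for $|\xi|\geq2$.
Let $S_{j}$ be the Fourier multiplier $\chi(2^{-j}\xi)$ and put
$\Delta_{0}=S_{0}$, $\Delta_{j}=S_{j}-S_{j-1}$. By the Littlewood--Paley
theorem (see \cite{Tr}) the norm of $f$ in $H^{s}_{p}$ is equivalent to
the norm of $(2^{js}\Delta_{j}f)_{j\geq0}$ in $L_{p}(\ell_{2})$. By $M$ we
denote the Hardy--Littlewood maximal operator in $x$, and by $\bM$ the
result of applying first $M$ and then the maximal operator in $t$. For all
exponents in $(1,\infty)$, $M$ is bounded in $L_{p}(\ell_{2})$ and $\bM$
is bounded in $L_{q}(L_{p}(\ell_{2}))$. This is the Fefferman--Stein
theorem and its extension by Bagby \cite{Ba}.

\mysection{Two examples of nonexistence}
                                                    \label{sec ex}

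In this section $\sigma$ is the unit matrix and $(t_{0},y_{0})=(0,0)$.
We fix $\zeta\in C^{\infty}_{0}(\bR^{d})$ equal to one on the unit ball
and let $e_{1}$ be the first basis vector.

\begin{example}
                                                    \label{ex trap}
Let $\beta+d/p+1/q>1$. For $\beta=0$ examples of nonexistence are given
in \cite{Kr20} and \cite{BG}. We need one that does not depend on how the
drift term is interpreted, so we make the solution explode.

Choose $m\in(1,p]$ with $1/q'<d/m\leq\beta+d/p$. Then
$L_{m}\subset H^{-\beta}_{p}$. Choose $\kappa\in(0,1)$ with
$\kappa d/m>1/q'$. For $T\in(0,1)$ and $t<T$ put $\tau=T-t$ and
$$
z(t,x)=\tau^{-\kappa}\big(x-e_{1}\ln(T/\tau)\big),\qquad
b=\tau^{-1}(e_{1}-z)\zeta(z).
$$
For $t\geq T$ put $b=0$. Since $\|b(t)\|_{m}=N\tau^{\kappa d/m-1}$, we
have $b\in\bH$.

Suppose that there is a solution. On $[0,T']$, $T'<T$, the drift is
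smooth and $A_{t}(b)$ is the ordinary integral. Hence, until
$z_{t}=z(t,x_{t})$ leaves the unit ball,
$$
dz_{t}=\tau^{-\kappa}\,dw_{t}
-(\tau^{-1-\kappa}-\kappa\tau^{-1})z_{t}\,dt .
$$
Before that moment the drift of $|z_{t}|^{n}$, $n>2$, does not exceed
$$
\tfrac12n(n+d-2)\tau^{-2\kappa}|z_{t}|^{n-2}
-n(1-\kappa)\tau^{-1-\kappa}|z_{t}|^{n}
\leq N\tau^{(1-\kappa)(n-2)/2-2\kappa},
$$
where $N=N(d,n,\kappa)$. Fix $n$ so large that the last exponent is
positive. Then $z_{t}$ leaves the unit ball before time $T$ with
probability at most $NT$. If $T$ is small, it follows that with positive
probability $|x_{t}|\to\infty$ as $t\uparrow T$. This contradicts the
continuity of $x_{t}$.
\end{example}

\begin{example}
                                                    \label{ex res}
Let $\beta>1/2$. For $\eta\in C^{\infty}_{0}(\bR^{d})$ and
$|\lambda|\geq1$ the norm of $\eta e^{i\lambda x^{1}}$ in
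$H^{-\beta}_{p}$ is at most $N(\eta)|\lambda|^{-\beta}$. Therefore
$$
b(x)=e_{1}\zeta(x)\sum_{k\geq1}2^{k}\cos(4^{k}x^{1})
$$
belongs to $\bH$. Take $u_{n}=8^{-n}\zeta\sin(4^{n}x^{1})$. Then $u_{n}$
and $Du_{n}$ tend to zero uniformly, and
$\|\Delta u_{n}\|\leq N2^{n}4^{-n\beta}\to0$. After expanding the products
of trigonometric functions, the only nonoscillating term in
$b^{1}D_{1}u_{n}$ is $\zeta^{2}/2$, and
$$
\|b^{1}D_{1}u_{n}-\zeta^{2}/2\|
\leq N\sum_{k\geq1}2^{k-n}4^{-\beta\max(k,n)}\to0 .
$$
If there were a solution, (a) and (b) applied to $u_{n}$ would give
$\int_{0}^{1}\zeta^{2}(x_{s})\,ds=0$. This is impossible for a continuous
path starting at the origin.

This example does not rule out theories that use more information about
$b$ than its membership in $\bH$, such as those of \cite{DD} and \cite{CC}
or the one-dimensional theory based on scale functions.
\end{example}

\mysection{The existence theorem}
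                                                    \label{sec main}

From now on, except in Remark \ref{rem strict} and Corollary
\ref{cor iff}, we suppose that $p,q,p_{1},q_{1}\in(1,\infty)$ and
\begin{equation}
                                                    \label{ass}
\begin{gathered}
0<\beta\leq\frac12,\qquad \frac{d}{p}+\frac1q=1-\beta,\qquad
\frac{d}{p_{1}}+\frac{1}{q_{1}}=\beta,\\
b\in\bH,\qquad Da\in\bH^{\beta-1}_{p_{1},q_{1}} .
\end{gathered}
\end{equation}
Thus $a$ has $\beta$ derivatives in $x$. This condition is supercritical
too: it provides no modulus of continuity in $x$ that is uniform in $t$.
Unless stated otherwise, the constants $N$ depend only on
$d,\delta,\beta,p,p_{1}$. Set
$$
\phi(t)=1+\|b(t)\|^{q}_{H^{-\beta}_{p}}
+\|Da(t)\|^{q_{1}}_{H^{\beta-1}_{p_{1}}},\qquad
\mu(s,t)=\int_{s}^{t}\phi(r)\,dr .
$$
We call a solution {\em regular\/} if there is a constant $K$ such that,
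for all $f\in C^{\infty}_{0}$ and $t_{0}\leq s<t\leq1$,
\begin{equation}
                                                    \label{reg}
\Big|E_{s}\int_{s}^{t}f(r,x_{r})\,dr\Big|
\leq K\|f\|_{(s,t)}\big(\sqrt{t-s}+\mu(s,t)\big)^{1/q'}.
\end{equation}
Solutions are extended to $[0,t_{0}]$ as constants.

\begin{theorem}
                                                    \label{thm main}
(i) For every $(t_{0},y_{0})\in[0,1]\times\bR^{d}$ equation \eqref{sde}
has a regular solution.

(ii) Every regular solution satisfies \eqref{reg} with
$K=K_{0}(d,\delta,\beta,p,p_{1})$. For every $f\in\bH$ the process $A(f)$
has zero quadratic variation and
\begin{equation}
                                                    \label{sup}
E_{s}\sup_{r\in[s,t]}|A_{r}(f)-A_{s}(f)|^{2}
\leq N\|f\|^{2}_{(s,t)}\big(\sqrt{t-s}+\mu(s,t)\big)^{2/q'}.
\end{equation}

(iii) Let $x^{n}_{t}$ be regular solutions corresponding to
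$\bS_{\delta}$-valued $a^{n}$, drifts $b^{n}$, and starting points
$(t_{n},y_{n})$. Suppose that $(t_{n},y_{n})\to(t_{0},y_{0})$,
$b^{n}\to b$ in $\bH$, $a^{n}\to a$ almost everywhere, and $Da^{n}\to Da$
in $\bH^{\beta-1}_{p_{1},q_{1}}$. Then the laws of $x^{n}_{\cdot}$ on
$C([0,1],\bR^{d})$ are tight, and each of their limit points is the law
of a regular solution of \eqref{sde}.
\end{theorem}

The theorem is proved in Section \ref{sec proof} on the basis of the
estimates of Section \ref{sec est}. Here we record its consequences.

\begin{remark}
                                                    \label{rem strict}
A solution relative to a larger space $\bH$ is also a solution relative
to a smaller one. Since the time interval is finite, we may always
decrease $q$ and $q_{1}$. Hence solutions also exist if the two equalities
in \eqref{ass} are replaced with the inequalities $\leq$.
\end{remark}

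\begin{corollary}
                                                    \label{cor iff}
Let $\beta\geq0$, $p,q\in(1,\infty)$, and let $\sigma$ be the unit matrix.
Equation \eqref{sde} has a solution for all $b\in\bH^{-\beta}_{p,q}$ and
all $(t_{0},y_{0})$ if and only if \eqref{range} holds.
\end{corollary}

Indeed, necessity is shown in Section \ref{sec ex}, and sufficiency for
$\beta>0$ is Remark \ref{rem strict}. If $\beta=0$, use the embedding
$L_{p}\subset H^{-\tilde\beta}_{\tilde p}$, where $\tilde\beta>0$ is small
and $\tilde\beta+d/\tilde p=d/p$. In this case \eqref{reg} implies that
$E\int_{t_{0}}^{1}|f(t,x_{t})|\,dt\leq N(b)\|f\|_{p,q}$ for Borel $f$.
Hence $A(b)$ is a Lebesgue integral, and the solution is a weak solution
in the usual sense.

\begin{corollary}
                                                    \label{cor abp}
If $u\in C^{\infty}_{0}$, $f\in\bH$, and $Lu\geq-f$ in the sense of
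distributions, then
$$
\sup u\leq\sup u(1,\cdot)+N\Big(1+\|b\|^{q}
+\|Da\|^{q_{1}}_{\bH^{\beta-1}_{p_{1},q_{1}}}\Big)^{1/q'}\|f\| .
$$
\end{corollary}

Indeed, for a regular solution (b) and Remark \ref{rem dens} below give
$u(t_{0},y_{0})=Eu(1,x_{1})-EA_{1}(Lu)$. Also $A_{1}(Lu+f)\geq0$, because
$Lu+f$ is a limit in $\bH$ of nonnegative functions from
$C^{\infty}_{0}$. It remains to apply \eqref{sup} to $f$.

\mysection{Estimates of the distributions of solutions}
                                                    \label{sec est}

In this section $y_{0}$ may be any $\cF_{t_{0}}$-measurable random vector.
The first lemma is an instance of the stochastic sewing argument of
\cite{Le}.

\begin{lemma}
                                                    \label{lem sew}
Let $x_{t}$ be a continuous adapted process, $\nu$ a finite nonatomic
measure on $[0,1]$, and $f\in C^{\infty}_{0}$. Suppose that, whenever
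$t_{0}\leq s<t\leq1$,
$$
\Big|E_{s}\int_{s}^{t}f(r,x_{r})\,dr\Big|\leq
g(s,t):=K\|f\|_{(s,t)}\big(\sqrt{t-s}+\nu(s,t)\big)^{1/q'}.
$$
Then for the same $s,t$
$$
E_{s}\sup_{v\in[s,t]}\Big|\int_{s}^{v}f(r,x_{r})\,dr\Big|^{2}
\leq N(q)g^{2}(s,t).
$$
\end{lemma}

Proof. Fix $s,t$ and write $g=g(s,t)$, $A(I)=\int_{I}f(r,x_{r})\,dr$.
Consider on $[s,t]$ the three measures $dr$, $\nu$, and
$\|f(r)\|^{q}_{H^{-\beta}_{p}}\,dr$. Normalize those that are not zero to
have unit mass, and let $\lambda$ be their sum. Let $\pi_{n}$ be the
partition of $[s,t]$ into $2^{n}$ intervals of equal $\lambda$-measure.
For $I\in\pi_{n}$ we have $|I|\leq3\cdot2^{-n}$ and
$$
g(I)\leq3\cdot2^{-n\alpha}g,\qquad
\alpha=\frac1q+\frac{1}{2q'}>\frac12 .
$$
Put $\Sigma_{n}=\sum_{I\in\pi_{n}}E_{\inf I}A(I)$. Then
$|\Sigma_{0}|\leq g$, and $\Sigma_{n+1}-\Sigma_{n}$ is a sum of $2^{n}$
martingale differences bounded by $6\cdot2^{-n\alpha}g$. Also
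$A([s,t])-\Sigma_{n}$ is a sum of $2^{n}$ martingale differences bounded
by $6\cdot2^{-n}\sup|f|$, so it tends to zero in mean square. Hence
$E_{s}|A([s,t])|^{2}\leq Ng^{2}$.

This holds for any interval, in particular for $I\in\pi_{n}$. Therefore
$$
E_{s}\max_{I\in\pi_{n}}|A(I)|^{2}\leq N2^{n(1-2\alpha)}g^{2},
$$
and we conclude by using
$\sup_{v}|A([s,v])|\leq\sum_{n\geq0}\max_{I\in\pi_{n}}|A(I)|$. \qed

\begin{remark}
                                                    \label{rem dens}
Let a continuous adapted process satisfy \eqref{reg}. By Lemma
\ref{lem sew} it has property (a), with convergence in mean square, and
the estimates of that lemma extend to all $f\in\bH$. Let $\rho_{t}$ be the
law of $x_{t}$. By \eqref{reg} and duality, for almost all $t>t_{0}$ it
has a density, denoted by the same letter, and
$\rho\in L_{q'}((t_{0},1),H^{\beta}_{p'})$. Moreover,
$$
E\big(A_{t}(f)-A_{s}(f)\big)=\int_{s}^{t}\langle f(r),\rho_{r}\rangle\,dr,
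\qquad f\in\bH .
$$
In particular $\rho\in L_{q'}(L_{p'})$. Hence $A(f)$ is the Lebesgue
integral for every Borel $f$ with $\|f\|_{p,q}<\infty$.
\end{remark}

In the next lemma $x_{t}=y_{0}+\int_{t_{0}}^{t}\sigma_{s}\,dw_{s}+\psi_{t}$,
where $\sigma_{s}$ is progressively measurable,
$\sigma_{s}\sigma_{s}^{*}\in\bS_{\delta}$, and $\psi_{t}$ is any adapted
process. Given $\varepsilon>0$ and $t$, we call an integer $k\geq0$
{\em quiet\/} if $s:=t-4^{-k}\geq t_{0}$ and
$$
E_{s}|\psi_{r}-\psi_{s}|^{2}\leq4\varepsilon^{2}4^{-k}
\quad\text{(a.s.) for every }r\in[s,t].
$$
Nothing is required of $\psi$ on the other scales.

\begin{lemma}
                                                    \label{lem quiet}
There are $\varepsilon,\gamma\in(0,1)$ and $N$, depending only on $d$ and
$\delta$, with the following property. If at least $n$ of the integers
$0,\dots,j-1$ are quiet, then
$P(|x_{t}-y|\leq2^{-j})\leq N\gamma^{n}$ for all $y\in\bR^{d}$.
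\end{lemma}

Proof. Let $N_{1}=2d/\delta+8$, $R=4\sqrt{N_{1}}$, and
$v(r)=\min(1,R/r)$. An integer $J\geq3$ will be chosen below. We may
suppose that $n\geq1$. Pick quiet $k_{1}<\dots<k_{m}<j$ with
$k_{i+1}-k_{i}\geq J$ and $m\geq n/J$. Put
$$
s_{i}=t-4^{-k_{i}},\qquad \eta_{i}=v\big(2^{k_{i}}|x_{s_{i}}-y|\big).
$$

Fix $i<m$ and work conditionally on $\cF_{s_{i}}$. Let
$z=2^{k_{i}}(x_{s_{i}}-y)$ and write
$\xi=2^{k_{i}}(x_{s_{i+1}}-x_{s_{i}})=\xi'+\xi''$, where $\xi'$ comes from
the stochastic integral and $\xi''$ from $\psi$. Then
$E|\xi''|^{2}\leq4\varepsilon^{2}$, $E|\xi|^{2}\leq N_{1}$, and
$$
E|z+\xi'|^{2}\geq|z|^{2}+3\delta/4,\qquad
E|z+\xi'|^{4}\leq N(|z|^{2}+1)^{2}.
$$
By the Paley--Zygmund inequality
$P(|z+\xi'|\geq\sqrt\delta/2)\geq4c_{0}$ for some $c_{0}(d,\delta)>0$.
Choose $\varepsilon$ so small that
$64\varepsilon^{2}/\delta\leq2c_{0}$. Then Chebyshev's inequality gives
$P(|z+\xi|\geq\sqrt\delta/4)\geq2c_{0}$.

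Observe that $\eta_{i+1}\leq v(2^{J}|z+\xi|)$. If $|z|\leq R$, then for
$J=J(d,\delta)$ large enough
$$
E\eta_{i+1}\leq1-2c_{0}+4R2^{-J}/\sqrt\delta\leq1-c_{0}
=(1-c_{0})\eta_{i}.
$$
If $|z|>R$, then
$$
E\eta_{i+1}\leq2^{1-J}R/|z|+P(|\xi|\geq|z|/2)
\leq\big(2^{1-J}+4N_{1}/R^{2}\big)R/|z|\leq\eta_{i}/2 .
$$
Since $c_{0}\leq1/4$, we get unconditionally
$E\eta_{m}\leq(1-c_{0})^{m-1}$.

Finally, $P(|x_{t}-y|\leq2^{-k_{m}}\mid\cF_{s_{m}})\leq\eta_{m}$. Indeed,
let $z=2^{k_{m}}(x_{s_{m}}-y)$. For $|z|\leq R$ there is nothing to prove.
For $|z|>R$ the event implies $2^{k_{m}}|x_{t}-x_{s_{m}}|\geq|z|/2$, which
has conditional probability at most $4N_{1}/|z|^{2}\leq R/|z|$. The
assertion follows with $\gamma=(1-c_{0})^{1/J}$. \qed

The following lemma contains no probability. Without the factors
$\gamma^{n_{j}}$, each single term on the left in \eqref{scales} would
still be dominated by the right-hand side. These factors allow us to sum
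the terms.

\begin{lemma}
                                                    \label{lem scales}
Let $c>0$, $\varepsilon_{1},\gamma\in(0,1)$, $0<h=t_{1}-t_{0}\leq1$, and
let $\Phi\geq0$ be integrable on $[t_{0},t_{1}]$. For $j\geq0$ define
\begin{equation}
                                                    \label{z}
z_{j}(t)=\min_{s\in[t_{0},t]}\Big(e^{-c4^{j}(t-s)}
+2^{j}\int_{s}^{t}e^{-c4^{j}(t-r)}\Phi(r)\,dr\Big),
\end{equation}
and let $n_{j}(t)$ be the number of $k\in\{0,\dots,j-1\}$ with
$z_{k}(t)\leq\varepsilon_{1}$. Then
\begin{equation}
                                                    \label{scales}
\sum_{j\geq0}2^{j}\int_{t_{0}}^{t_{1}}z_{j}\gamma^{n_{j}}\,dt
\leq N(c,\varepsilon_{1},\gamma)
\Big(\sqrt h+\int_{t_{0}}^{t_{1}}\Phi\,dt\Big).
\end{equation}
\end{lemma}

Proof. We start with some properties of $z_{j}$. Clearly
$0<z_{j}\leq1=z_{j}(t_{0})$, and $z_{j}(t)\to0$ as $j\to\infty$ at every
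Lebesgue point $t>t_{0}$ of $\Phi$. Let $\lambda=c4^{j}$ and
$G(t)=2^{j}\int_{t_{0}}^{t}e^{\lambda r}\Phi\,dr$. Then
$e^{\lambda t}z_{j}(t)-G(t)$ is the running minimum of
$e^{\lambda s}-G(s)$. It is therefore absolutely continuous and
nonincreasing, so that
\begin{equation}
                                                    \label{zdot}
\dot z_{j}\leq2^{j}\Phi-c4^{j}z_{j}\quad\text{(a.e.)}.
\end{equation}
Next, let $s$ be a minimizer for $z=z_{j+1}(t)$. There is $s'\in[s,t]$
with $e^{-4\lambda(t-s')}=z$, and on $[s',t]$ we have
$e^{-\lambda(t-r)}\leq z^{-3/4}e^{-4\lambda(t-r)}$. Using $s'$ in
\eqref{z} we get
\begin{equation}
                                                    \label{zz}
z_{j}\leq2z_{j+1}^{1/4}.
\end{equation}

We may suppose that $\gamma\geq2/3$. Let $j_{0}\geq0$ be the least integer
with $2^{-j_{0}}\leq\sqrt h$. The terms with $j<j_{0}$ contribute at most
$2\sqrt h$ to \eqref{scales}. For $j\geq j_{0}$ introduce a
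right-continuous switch $\theta_{j}(t)\in\{0,1\}$. It starts from $0$,
turns to $1$ when $z_{j}$ comes down to $\varepsilon_{1}/2$, turns back to
$0$ when $z_{j}$ comes up to $\varepsilon_{1}$, and so on. Since $z_{j}$
is continuous, there are finitely many switchings. Put
$$
\eta_{j}=\theta_{j}z_{j}+(1-\theta_{j})\varepsilon_{1}/2
\leq\varepsilon_{1},\qquad
W_{j}=\gamma^{\theta_{j_{0}}+\dots+\theta_{j-1}}\geq\gamma^{n_{j}},
$$
and, for a fixed $m\geq j_{0}$,
$$
\Psi=\sum_{j=j_{0}}^{m}2^{-j}\eta_{j}W_{j}.
$$

We claim that $\Psi$ never jumps up. Simultaneous switchings can be
performed one after another, so consider a single one. If $\theta_{k}$
turns to $1$, then $\eta_{k}$ does not change and no weight increases. If
$\theta_{k}$ turns to $0$, the $k$th term loses
$2^{-k}W_{k}\varepsilon_{1}/2$. The terms with $j>k$, whose sum was at
most $2^{-k}W_{k}\varepsilon_{1}$, are multiplied by $1/\gamma\leq3/2$.
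This proves the claim.

Between the switchings, by \eqref{zdot} and the inequality
$\sum_{j}\theta_{j}W_{j}\leq(1-\gamma)^{-1}$,
$$
\dot\Psi\leq(1-\gamma)^{-1}\Phi
-c\sum_{j=j_{0}}^{m}2^{j}\theta_{j}z_{j}W_{j}.
$$
We have $\Psi\geq0$ and $\Psi(t_{0})\leq\sqrt h$. Integrating and letting
$m\to\infty$, we obtain
$$
c\sum_{j\geq j_{0}}2^{j}\int_{t_{0}}^{t_{1}}\theta_{j}z_{j}W_{j}\,dt
\leq\sqrt h+(1-\gamma)^{-1}\int_{t_{0}}^{t_{1}}\Phi\,dt .
$$

It remains to account for $j\geq j_{0}$ with $\theta_{j}(t)=0$. For almost
every $t$ and any such $j$ there is a least $k>j$ with $\theta_{k}(t)=1$.
Then $W_{j}=W_{k}$ and $z_{k-1}\geq\varepsilon_{1}/2$, so that
$z_{k}\geq(\varepsilon_{1}/4)^{4}$ by \eqref{zz}. Hence the sum of
$2^{j}z_{j}W_{j}$ over all $j$ leading to a given $k$ is at most
$2^{k}W_{k}\leq(4/\varepsilon_{1})^{4}2^{k}\theta_{k}z_{k}W_{k}$. These
terms have just been estimated. \qed

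We come to the main estimate. From here on $\varepsilon$ and $\gamma$ are
the constants from Lemma \ref{lem quiet}.

\begin{theorem}
                                                    \label{thm est}
Let $x_{t}$ be a regular solution and $\psi_{t}=A_{t}(b)$. Suppose that,
for some $\Lambda\geq1$ and all $t_{0}\leq s<t\leq1$,
\begin{equation}
                                                    \label{H}
\big(E_{s}|\psi_{t}-\psi_{s}|^{2}\big)^{1/2}
\leq\varepsilon\sqrt{t-s}+\Lambda\mu(s,t).
\end{equation}
Then for every $t_{1}\in(t_{0},1]$
\begin{equation}
                                                    \label{Y}
Y:=\int_{t_{0}}^{t_{1}}\|\rho_{t}\|^{q'}_{H^{\beta}_{p'}}\,dt
\leq N\big(\sqrt{t_{1}-t_{0}}+\Lambda\mu(t_{0},t_{1})\big),
\end{equation}
where $N$ is independent of $\Lambda$ and of the constant $K$ in
\eqref{reg}.
\end{theorem}

Proof. Write $h=t_{1}-t_{0}$, $\mu=\mu(t_{0},t_{1})$. Inside mixed norms
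and $\bM$, functions are taken to be zero for $t\notin(t_{0},t_{1})$. By
Remark \ref{rem dens}, $Y<\infty$. Note that $\beta+d/p=1/q'$.

{\em Step 1. Integrability of $\rho$.} Let $p_{2}\in(1,p)$,
$q_{2}\in(1,q)$, and $d/p_{2}+1/q_{2}=1$. Denote by $\ell(t)$ the
integrand in \eqref{Y}. Bernstein's inequality, used once from $L_{1}$ and
once from $L_{p'}$, gives
$$
\|\Delta_{j}\rho_{t}\|_{p_{2}'}\leq
N2^{jd/p_{2}}\min\big(1,(2^{-j}\ell(t))^{1/q'}\big).
$$
Since $0<d/p_{2}=1/q_{2}'<1/q'$, summing in $j$ yields
$\|\rho_{t}\|_{p_{2}'}\leq N\ell(t)^{1/q_{2}'}$. Hence
\begin{equation}
                                                    \label{GN}
\|M\rho\|_{p_{2}',q_{2}'}\leq NY^{1/q_{2}'}.
\end{equation}

{\em Step 2. A pointwise bound for $\Delta_{j}\rho$.} By (b) and Remark
\ref{rem dens}, for $u\in C^{\infty}_{0}$ and
$t_{0}\leq s\leq t\leq t_{1}$,
\begin{equation}
                                                    \label{FP}
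\langle u(t),\rho_{t}\rangle=\langle u(s),\rho_{s}\rangle
+\int_{s}^{t}\langle Lu(r),\rho_{r}\rangle\,dr .
\end{equation}
By cutting off and mollifying, this extends to $u$ that are Lipschitz
functions of time with values in the Schwartz space.

Fix $j\geq1$, $t$, and $x$. Let $\bar a(r)\in\bS_{\delta}$ be the average
of $a(r,\cdot)$ over the ball of radius $2^{-j}$ centered at $x$. For
$r\leq t$ let $\mathsf k_{r}$ be the kernel of the multiplier
$$
\big(\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)\big)
\exp\Big(-\frac12\int_{r}^{t}\bar a^{il}(v)\xi^{i}\xi^{l}\,dv\Big).
$$
On its support $|\xi|\geq2^{j-1}$. Scaling and integration by parts show
that, with $c=\delta/16$ and for $n=0,1,2$,
\begin{equation}
                                                    \label{ker}
|D^{n}\mathsf k_{r}(y)|\leq
N2^{j(n+d)}e^{-c4^{j}(t-r)}(1+2^{j}|y|)^{-2d-2}.
\end{equation}
We use \eqref{FP} with $u(r,y)=\mathsf k_{r}(x-y)$. Its left-hand side is
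then $\Delta_{j}\rho_{t}(x)$, and
$$
Lu=\tfrac12(a^{il}-\bar a^{il})D_{il}u+b^{i}D_{i}u .
$$

To estimate the first term, put $R=2^{-j}+|x-y|$. Then
$|a(r,y)-\bar a(r)|$ is at most $(2^{j}R)^{d}$ times the average of
$|a(r,y)-a(r,\cdot)|$ over the ball of radius $R$ centered at $y$. Expand
$a=\sum_{k}\Delta_{k}a$, which is valid almost everywhere. For $k\leq j$
the contribution of $\Delta_{k}a$ to this average is at most
$NR\,M(\Delta_{k}Da)(r,y)$. For $k>j$ it is at most
$2M(\Delta_{k}a)(r,y)$, and $|\Delta_{k}a|\leq N2^{-k}M(\Delta_{k}Da)$.
Thus, for almost all $(r,y)$,
$$
|a(r,y)-\bar a(r)|\leq N(1+2^{j}|x-y|)^{d+1}o_{j}(r,y),
$$
where
$$
o_{j}=\sum_{k\geq0}2^{-\max(j,k)}MM(\Delta_{k}Da).
$$

As for the second term, for almost every $r$
$$
\langle b^{i}D_{i}u,\rho\rangle
=\lim_{n\to\infty}\int D_{i}u\,(S_{n}b^{i})(S_{n}\rho)\,dy .
$$
Expand this into the products $\Delta_{k}b\,\Delta_{m}\rho$. Those with
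$|k-m|\leq2$ are dominated in total by
$$
F=\sum_{|k-m|\leq2}|\Delta_{k}b|\,|\Delta_{m}\rho| .
$$
The others combine into the functions
$\Delta_{k}b\,S_{k-3}\rho+S_{k-3}b\,\Delta_{k}\rho$, $k\geq3$, whose
spectra lie in $\{2^{k-2}\leq|\xi|\leq2^{k+2}\}$. They contribute to the
integral only if $|k-j|\leq3$, and then they are dominated by
$NB_{j}M\rho$, where
$$
B_{j}=\sum_{k\leq j+3}|\Delta_{k}b| .
$$

Put $\Gamma_{j}(y)=2^{jd}(1+2^{j}|y|)^{-d-1}$. Convolution with
$\Gamma_{j}$ is dominated by $NM$. Convolution in time with
$4^{j}e^{-c4^{j}r}I_{r>0}$ is dominated by a multiple of the maximal
operator in $t$. So \eqref{FP} and \eqref{ker} give, for every
$s\in[t_{0},t]$,
\begin{equation}
                                                    \label{point}
\begin{split}
|\Delta_{j}\rho_{t}|\leq{}&Ne^{-c4^{j}(t-s)}\Gamma_{j}*\rho_{s}
+N2^{j}\int_{s}^{t}e^{-c4^{j}(t-r)}\Gamma_{j}*F(r)\,dr\\
&+U_{j}(t)+V_{j}(t),
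\end{split}
\end{equation}
where
$$
U_{j}=N\bM(o_{j}\rho),\qquad V_{j}=N2^{-j}\bM(B_{j}M\rho)
$$
do not depend on $s$.

Since $0<\beta<1$, Young's inequality for sequences and the
Littlewood--Paley and Fefferman--Stein theorems show that at almost every
time
\begin{equation}
                                                    \label{oB}
\|(2^{j\beta}o_{j})\|_{L_{p_{1}}(\ell_{2})}\leq N\phi^{1/q_{1}},\qquad
\|(2^{-j\beta}B_{j})\|_{L_{p}(\ell_{2})}\leq N\phi^{1/q}.
\end{equation}
By the Cauchy--Schwarz and H\"older inequalities
$\|F\|_{1}\leq N\phi^{1/q}\ell^{1/q'}$, so that
\begin{equation}
                                                    \label{F}
\int_{t_{0}}^{t_{1}}\|F(r)\|_{1}\,dr\leq N\mu^{1/q}Y^{1/q'}.
\end{equation}

Set $g_{j}=(|\Delta_{j}\rho|-U_{j}-V_{j})_{+}$. Because
$|\Delta_{j}\rho|\leq NM\rho$, we have
$$
|\Delta_{j}\rho|\leq U_{j}+N\min(M\rho,V_{j})+g_{j}.
$$
Also $\|\Delta_{0}\rho_{t}\|_{p'}\leq N$. Therefore
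\begin{equation}
                                                    \label{split}
Y\leq N\big(h+T_{1}^{q'}+T_{2}^{q'}+T_{3}^{q'}\big),
\end{equation}
where $T_{1},T_{2},T_{3}$ are the norms in $L_{q'}(L_{p'}(\ell_{2}))$ of
the sequences $2^{j\beta}U_{j}$, $2^{j\beta}\min(M\rho,V_{j})$, and
$2^{j\beta}g_{j}$, $j\geq1$.

{\em Step 3. The terms $T_{1}$ and $T_{2}$.} Use \eqref{GN} with
$1/p_{2}=1/p+1/p_{1}$ and $1/q_{2}=1/q+1/q_{1}$, which is allowed by
\eqref{ass}. The boundedness of $\bM$, H\"older's inequality, and
\eqref{oB} give
\begin{equation}
                                                    \label{T1}
T_{1}\leq N\mu^{1/q_{1}}Y^{1/q'-1/q_{1}}.
\end{equation}

Let $V=(\sum_{j}4^{j(1-\beta)}V_{j}^{2})^{1/2}$. For any $\lambda>0$,
splitting the sum according to whether $2^{j}\leq\lambda$ or not, we get
$$
\Big(\sum_{j}4^{j\beta}\min(M\rho,V_{j})^{2}\Big)^{1/2}
\leq N\lambda^{\beta}M\rho+\lambda^{2\beta-1}V .
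$$
This is where the condition $\beta\leq1/2$ is used. With
$\lambda^{1-\beta}=V/M\rho$ the right-hand side becomes
$N(M\rho)^{1-\theta}V^{\theta}$, where $\theta=\beta/(1-\beta)\in(0,1]$.

Now take $p_{2}=(1-\beta)p$, $q_{2}=(1-\beta)q$, and define
$p_{3},q_{3}\in(1,\infty)$ by
$$
\frac{1}{p_{3}}=\frac1p+\frac{1}{p_{2}'}=1-\frac{\beta}{p_{2}},\qquad
\frac{1}{q_{3}}=\frac1q+\frac{1}{q_{2}'}=1-\frac{\beta}{q_{2}}.
$$
In the same way as \eqref{T1}, we obtain
$\|V\|_{p_{3},q_{3}}\leq N\mu^{1/q}Y^{1/q_{2}'}$. Furthermore,
$(1-\theta)/p_{2}'+\theta/p_{3}=1/p'$, and the same holds with $q$ in
place of $p$. By H\"older's inequality and \eqref{GN},
\begin{equation}
                                                    \label{T2}
T_{2}\leq N\mu^{\theta/q}Y^{1/q_{2}'}=N\mu^{\theta/q}Y^{1/q'-\theta/q}.
\end{equation}

{\em Step 4. The term $T_{3}$.} Define $z_{j}$ and $n_{j}$ as in Lemma
\ref{lem scales} with
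$$
\Phi(r)=\Lambda\phi(r)+\|F(r)\|_{1},\qquad
\varepsilon_{1}=\varepsilon e^{-c},
$$
and put $e_{j}(t)=2^{-jd/p}\|g_{j}(t)\|_{p'}$. Since
$\|\Gamma_{j}\|_{p'}=N2^{jd/p}$ and $s$ in \eqref{point} is arbitrary,
\begin{equation}
                                                    \label{e1}
e_{j}\leq Nz_{j}\leq N .
\end{equation}

Suppose that $z_{k}(t)\leq\varepsilon_{1}$, and let $s$ be a minimizer for
$z_{k}(t)$. The first term in \eqref{z} shows that $s\leq t-4^{-k}$. The
second then shows that $\Lambda\mu(t-4^{-k},t)\leq\varepsilon2^{-k}$. By
\eqref{H}, $k$ is quiet. According to Lemma \ref{lem quiet}, every ball of
radius $2^{-j}$ has $\rho_{t}$-measure at most $N\gamma^{n_{j}(t)}$. Hence
$|\Delta_{j}\rho_{t}|\leq N2^{jd}\gamma^{n_{j}(t)}$. Since
$g_{j}\leq|\Delta_{j}\rho|$ and $\|\Delta_{j}\rho_{t}\|_{1}\leq N$, it
follows that
\begin{equation}
                                                    \label{e2}
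e_{j}\leq N\gamma^{n_{j}/p}.
\end{equation}

Fix $\alpha\in(1,q')$ and let $\Sigma(t)=\sum_{j\geq1}2^{j}e_{j}^{\alpha}$.
Then $e_{j}\leq N\min(1,(2^{-j}\Sigma)^{1/\alpha})$ and, because
$1/\alpha>1/q'$,
$$
\sum_{j\geq1}2^{j\beta}\|g_{j}\|_{p'}=\sum_{j\geq1}2^{j/q'}e_{j}
\leq N\Sigma^{1/q'}.
$$
By \eqref{e1} and \eqref{e2},
$e_{j}^{\alpha}\leq Nz_{j}\gamma^{n_{j}(\alpha-1)/p}$. Lemma
\ref{lem scales}, with $\gamma^{(\alpha-1)/p}$ in place of $\gamma$, and
\eqref{F} now yield
\begin{equation}
                                                    \label{T3}
T_{3}^{q'}\leq N\int_{t_{0}}^{t_{1}}\Sigma\,dt
\leq N\big(\sqrt h+\Lambda\mu+\mu^{1/q}Y^{1/q'}\big).
\end{equation}

By \eqref{split}, \eqref{T1}, \eqref{T2}, and \eqref{T3}, $Y$ is at most
$N(\sqrt h+\Lambda\mu)$ plus three terms of the form
$N\mu^{\vartheta}Y^{1-\vartheta}$ with $\vartheta\in(0,1)$. Since
$Y<\infty$ and $\Lambda\geq1$, Young's inequality gives \eqref{Y}. \qed

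\begin{corollary}
                                                    \label{cor K}
Every regular solution satisfies \eqref{reg} with a constant
$K=K_{0}(d,\delta,\beta,p,p_{1})$.
\end{corollary}

Proof. We have $\|b\|_{(s,t)}\leq\mu^{1/q}(s,t)$. By Lemma \ref{lem sew}
and Young's inequality, \eqref{H} holds with some finite $\Lambda\geq1$,
which may depend on $K$.

Take any $\Lambda\geq1$ for which \eqref{H} holds. Let $s<t$ and let
$B\in\cF_{s}$ have positive probability. Under $P(\cdot\mid B)$ our process
is a regular solution on $[s,1]$ and still satisfies \eqref{H}. Apply
Theorem \ref{thm est} to it on $[s,t]$. Since $B$ is arbitrary, we obtain
\begin{equation}
                                                    \label{cond}
\Big|E_{s}\int_{s}^{t}f(r,x_{r})\,dr\Big|
\leq N\|f\|_{(s,t)}\big(\sqrt{t-s}+\Lambda\mu(s,t)\big)^{1/q'}.
\end{equation}
By Lemma \ref{lem sew} with $\nu=\Lambda\mu$ and by Young's inequality,
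the left-hand side of \eqref{H} is at most
$$
N\mu^{1/q}\big(\sqrt{t-s}+\Lambda\mu\big)^{1/q'}
\leq\tfrac{\varepsilon}{2}\big(\sqrt{t-s}+\Lambda\mu\big)+N_{2}\mu,
$$
where $\mu=\mu(s,t)$ and $N_{2}=N_{2}(d,\delta,\beta,p,p_{1})\geq1$. Thus
\eqref{H} holds with $\Lambda/2+N_{2}$ in place of $\Lambda$. After
finitely many repetitions it holds with $\Lambda=3N_{2}$, and then
\eqref{cond} is the assertion. \qed

\mysection{Proof of Theorem \protect\ref{thm main}}
                                                    \label{sec proof}

Let $\Omega=C([0,1],\bR^{d})$, let $x_{t}$ be the coordinate process, and
let $\cN_{t}=\sigma(x_{s},s\leq t)$, completed when necessary. Denote by
$\Pi_{t_{0},y_{0}}$ the set of probability measures on $\Omega$ under
which

(1) $x_{t}=y_{0}$ for $t\leq t_{0}$, and \eqref{reg} holds with some $K$;

(2) for every $u\in C^{\infty}_{0}$ the processes
$$
m^{u}_{t}=u(t,x_{t})-u(t_{0},y_{0})-A_{t}(Lu),\qquad
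(m^{u}_{t})^{2}-A_{t}(a^{il}D_{i}uD_{l}u)
$$
are martingales on $[t_{0},1]$.

Condition (2) makes sense owing to (1) and Remark \ref{rem dens}.

\begin{lemma}
                                                    \label{lem mp}
The set $\Pi_{t_{0},y_{0}}$ coincides with the set of laws of regular
solutions of \eqref{sde}.
\end{lemma}

Proof. The law of a regular solution satisfies (1) and (2) by (b).
Conversely, take a measure in $\Pi_{t_{0},y_{0}}$. Property (a) holds by
Remark \ref{rem dens}. By polarization
$$
d\langle m^{u},m^{v}\rangle_{t}=(a^{il}D_{i}uD_{l}v)(t,x_{t})\,dt .
$$
For $v=x^{i}\zeta(x/R)$ this formula shows that, as $R\to\infty$, the
martingales $m^{v}$ converge in mean square to continuous martingales
$m^{i}$, and that
$$
d\langle m^{i},m^{l}\rangle_{t}=a^{il}(t,x_{t})\,dt,\qquad
d\langle m^{u},m^{l}\rangle_{t}=(a^{il}D_{i}u)(t,x_{t})\,dt .
$$
By L\'evy's theorem $w_{t}=\int_{t_{0}}^{t}\sigma^{-1}(s,x_{s})\,dm_{s}$
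is a Wiener process. The martingale
$m^{u}_{t}-\int_{t_{0}}^{t}D_{i}u(s,x_{s})\,dm^{i}_{s}$ has zero quadratic
variation and hence vanishes. This is (b). \qed

{\bf Proof of Theorem \ref{thm main}}. We begin with (ii). Its first
assertion is Corollary \ref{cor K}, and \eqref{sup} then follows from
Lemma \ref{lem sew}. By \eqref{sup} and H\"older's inequality, for any
partition $\{s_{i}\}$ of $[t_{0},1]$,
$$
E\sum_{i}|A_{s_{i+1}}(f)-A_{s_{i}}(f)|^{2}\leq
N\Big(\sum_{i}\|f\|^{2q}_{(s_{i},s_{i+1})}\Big)^{1/q}
\big(1+\mu^{2}(0,1)\big)^{1/q'}.
$$
The right-hand side tends to zero with the mesh of the partition.

We turn to (iii). Mark the objects related to $x^{n}$ with the index $n$
and put $A^{n}_{t}=0$ for $t\leq t_{n}$. We have $\phi^{n}\to\phi$ in
$L_{1}(0,1)$. Hence, by (ii), there is a constant $C$ such that
\begin{equation}
                                                    \label{unif}
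E\sup_{t}|A^{n}_{t}(f)|^{2}\leq C\|f\|^{2}
\quad\text{for all $n$ and $f\in\bH$}.
\end{equation}
For a vector field $\hat b\in C^{\infty}_{0}$ write
$$
x^{n}_{t}=\Big(y_{n}+\int_{t_{n}}^{t\vee t_{n}}\sigma^{n}(s,x^{n}_{s})
\,dw^{n}_{s}+A^{n}_{t}(\hat b)\Big)+A^{n}_{t}(b^{n}-\hat b).
$$
The processes in parentheses have uniformly bounded diffusion and drift,
so their laws are tight. By \eqref{unif} the last term is uniformly small
for all large $n$ if $\hat b$ is close to $b$. Hence the laws of $x^{n}$
are tight.

Suppose that they converge to $P$ along a subsequence. Multiply
\eqref{reg}, written for $x^{n}$, $s>t_{0}$, and $K=K_{0}$, by a
nonnegative bounded continuous $\cN_{s}$-measurable function of the path.
Take expectations and pass to the limit. This shows that $P$ satisfies
\eqref{reg} for $s>t_{0}$, and by continuity also for $s=t_{0}$. Thus (1)
holds, and \eqref{unif} is valid for $P$ as well.

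Let $f^{n}\to f$ in $\bH$, where the functions may be vector-valued. Then
the laws of $(x^{n},A^{n}(f^{n}))$ converge to the law of $(x,A(f))$ under
$P$. This is clear if $f^{n}=f\in C^{\infty}_{0}$, and the general case
follows from \eqref{unif}. For $u\in C^{\infty}_{0}$ we have
$$
L^{n}u\to Lu,\qquad (a^{n})^{il}D_{i}uD_{l}u\to a^{il}D_{i}uD_{l}u
$$
in $\bH$, because the terms containing $a^{n}$ converge in
$L_{q}(L_{p})$. The martingales $m^{u,n}$ have uniformly bounded quadratic
variations, and hence uniformly bounded moments of all orders. Therefore
(2) passes to the limit, and Lemma \ref{lem mp} finishes the proof of
(iii).

To prove (i), take $b^{n}\in C^{\infty}_{0}$ converging to $b$ in $\bH$.
Extend $a$ as the unit matrix for $t\notin[0,1]$ and let $a^{n}$ be its
mollifications in $(t,x)$. These coefficients converge as required in
(iii), and the corresponding equations have classical solutions. By the
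Gaussian bounds for fundamental solutions and their gradients (see
\cite{Fr}, Chapter 1) and by interpolation, their transition densities
$\mathsf p^{n}$ satisfy
$$
\|\mathsf p^{n}(s,x,r,\cdot)\|^{q'}_{H^{\beta}_{p'}}
\leq C_{n}(r-s)^{-q'(\beta+d/p)/2}=C_{n}(r-s)^{-1/2}.
$$
By the Markov property these solutions are regular. Now (i) follows from
(iii). \qed

\mysection{Strong Markov solutions}
                                                    \label{sec markov}

We keep the notation of Section \ref{sec proof}. Below, when a starting
point $(t,x)$ is given, $\tau$ is an arbitrary $\{\cN_{s}\}$-stopping time
with values in $[t,1]$.

\begin{theorem}
                                                    \label{thm markov}
There is a Borel family $P_{t,x}\in\Pi_{t,x}$,
$(t,x)\in[0,1]\times\bR^{d}$, with the strong Markov property: under
$P_{t,x}$ the conditional law of $x_{\cdot\vee\tau}$ given $\cN_{\tau}$ is
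$P_{\tau,x_{\tau}}$. Under each $P_{t,x}$ the coordinate process is a
regular solution of \eqref{sde} starting from $(t,x)$.
\end{theorem}

Proof. We use Krylov's selection theorem \cite{Kr73}, in the form in which
it is proved in Section 12.2 of \cite{SV}. It provides such a family if
the following conditions hold.

(A) The sets $\Pi_{t,x}$ are nonempty and convex. If
$(t_{n},y_{n})\to(t,x)$ and $P^{n}\in\Pi_{t_{n},y_{n}}$, then a
subsequence of $P^{n}$ converges weakly to an element of $\Pi_{t,x}$.

(B) If $P\in\Pi_{t,x}$, then $P$-almost surely the conditional law of
$x_{\cdot\vee\tau}$ given $\cN_{\tau}$ belongs to $\Pi_{\tau,x_{\tau}}$.

(C) Let $P\in\Pi_{t,x}$ and let $Q_{\omega}\in\Pi_{\tau,x_{\tau}}$ be
$\cN_{\tau}$-measurable in $\omega$. Then the measure $\tilde P$, obtained
by following $P$ up to $\tau$ and $Q_{\omega}$ afterwards, belongs to
$\Pi_{t,x}$.

We make two observations. First, by Lemma \ref{lem mp} and Corollary
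\ref{cor K}, all our measures satisfy \eqref{reg} with the same constant
$K_{0}$. Second, for $f\in\bH$ fix $f_{k}\in C^{\infty}_{0}$ with
$\sum_{k}\|f_{k}-f\|<\infty$. By Lemma \ref{lem sew} the integrals of
$f_{k}$ along the path converge uniformly almost surely under any measure
satisfying (1). So the increments of $A(f)$ are given by one functional of
the path for all such measures.

Convexity is now obvious, and the rest of (A) is contained in Theorem
\ref{thm main}.

To check (B), take rational $s<r$ and $f$ from a countable dense subset of
$C^{\infty}_{0}$. On the set $\{\tau\leq s\}$, conditioning on
$\cN_{\tau}$ does not change conditional expectations given $\cN_{s}$.
Hence almost every conditional law satisfies \eqref{reg} for these $f$ on
all rational intervals $[s,r]$ with $s\geq\tau(\omega)$. By continuity it
satisfies (1). The martingale properties (2) are inherited by the
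conditional laws for countably many $u$ (Theorem 1.2.10 of \cite{SV}), and
then for all $u$ by approximation and Lemma \ref{lem sew}.

To check (C), take $t\leq s<r\leq1$ and $f\in C^{\infty}_{0}$. Split
$\int_{s}^{r}f(v,x_{v})\,dv$ at the point $(\tau\vee s)\wedge r$. The
first part vanishes unless $\tau>s$ and depends only on the path up to
$\tau$. Its conditional expectation given $\cN_{s}$ is therefore estimated
by \eqref{sup} for $P$. The second part is estimated by conditioning on
$\cN_{\tau\vee s}$ and using \eqref{reg} for $Q_{\omega}$. Thus $\tilde P$
satisfies \eqref{reg} with a finite constant, which is all that (1)
requires. The processes in (2) are martingales up to $\tau$ under $P$, and
their increments after $\tau$ are martingales under $Q_{\omega}$. Hence
they are martingales under $\tilde P$ (Theorem 6.1.2 of \cite{SV}). This
verifies (C). \qed

\end{document}
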